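\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short existence proof for free boundary minimal annuli]{A short existence proof for free boundary minimal annuli in convex three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maximo, Nunes and Smith that every compact, functionally strictly convex three-manifold of nonnegative Ricci curvature contains a properly embedded free boundary minimal annulus. We add a rotation field to the minimal surface equation in the Euclidean ball. The new equation has exactly one solution, this solution is non-degenerate, and the theorem follows by counting the endpoints of a compact curve.
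\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and results}
Let $(M,g)$ be a compact Riemannian three-manifold with boundary. A compact embedded surface $\Sigma\subseteq M$ is \emph{properly embedded} if $\Sigma\cap\partial M=\partial\Sigma$. It is \emph{free boundary minimal} if, in addition, its mean curvature vanishes and it meets $\partial M$ at a right angle.

The first general existence theorems for such surfaces in convex bodies concern disks, and are due to Struwe \cite{Struwe} and to Gr\"uter and Jost \cite{GJ}. Annuli were obtained by Maximo, Nunes and Smith \cite{MNS}, who adapted White's degree theory \cite{White} to the free boundary problem. In Euclidean space their result reads as follows.

\begin{theorem}\label{thm:euclid}
Every compact convex body in $\R^3$ whose boundary is smooth and has positive principal curvatures contains a properly embedded free boundary minimal annulus.
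\end{theorem}

This is a special case of the main theorem of \cite{MNS}, which we shall reprove in full.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a smooth compact Riemannian three-manifold which is functionally strictly convex and has nonnegative Ricci curvature. Then $(M,g)$ contains a properly embedded free boundary minimal annulus.
\end{theorem}

Here a function is called \emph{strictly convex} if its Hessian is positive definite at every point, and $(M,g)$ is \emph{functionally strictly convex} if it carries a smooth strictly convex function $f:M\to[0,1]$ with $f=1$ on $\partial M$. To deduce Theorem \ref{thm:euclid}, place the origin inside the body, let $\mu$ be its Minkowski gauge, and take for $f$ a regularised maximum of $\mu^2$ and $\frac12+\epsilon|x|^2$ with $\epsilon>0$ small.

Several later works bear on Theorem \ref{thm:main}. Ach\'e, Maximo and Wu \cite{AMW} used \cite{MNS} and Ricci flow to weaken the convexity hypothesis to strict convexity of $\partial M$. In that generality, Ko and Shao \cite{KS} obtain three annuli, using Simon--Smith min-max theory and a multiplicity one theorem. Parise and Zhu \cite{PZ} and, independently, Chodosh and Gianocca \cite{CG} have shown that the critical catenoid is, up to congruence, the only embedded free boundary minimal annulus in the Euclidean ball. This uniqueness theorem could replace the symmetry argument of \cite{MNS}, but one would still have to compute the contribution of the degenerate family of critical catenoids to the degree.

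We use none of these results. Apart from textbook material, our only input is the compactness theorem of Fraser and Li \cite{FL}, on which \cite{MNS} also relies.

\subsection{Idea of the proof}
We join $g$ to the Euclidean metric on the unit ball $B$ by a path of metrics $(g_t)$, and we follow the solutions along this path. The difficulty lies at the Euclidean end. There the critical catenoids form a two-parameter family, so that each is degenerate, and other annuli must be either excluded or counted. In \cite{MNS} this is handled by a Morse--Bott analysis of the family, a computation of all its Jacobi fields, and an equivariant count modulo large primes, which requires an oriented, integer-valued degree.

We change the equation instead. Let $\xi(x)=e_3\times x$ be the generator of the rotations about the vertical axis, and consider annuli meeting $\partial B$ orthogonally whose mean curvature vector satisfies
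\[
\vec H=\epsilon\,\xi^\perp,\qquad\epsilon\neq0.
\]
Rotations preserve area, so $\vec H$ is $L^2$-orthogonal to $\xi^\perp$. Both sides of the equation must therefore vanish, and the only solution is the critical catenoid with vertical axis. The linearised form of the same argument shows that this solution is non-degenerate.

We then consider the equation $\vec H=X^\perp$ for the metrics $g_t$, where $X$ is a generic vector field close to $\epsilon\xi$ and $\epsilon$ is small. If $g$ admitted no free boundary minimal annulus, the solutions near the minimal ones would form a compact one-manifold with a single endpoint. No such manifold exists.

The continuation scheme is that of White \cite{White} and of \cite{MNS}. From \cite{MNS} we also take the ideas of shrinking $M$ along the sublevel sets of $f$ and of gaining transversality from finitely many extra parameters. Perturbations of the prescribed curvature, rather than of the metric, appear in the degree theory of Rosenberg and Smith \cite{RS}. The orthogonality of an invariant gradient to the generator of a circle action is a familiar tool in equivariant degree theory (see Dancer \cite{Dancer} and Ize and Vignoli \cite{IV}), and the model for our count is the computation of an Euler characteristic from the zeroes of a Killing field (see Kobayashi \cite{Kobayashi}). Our contribution is to apply this device to the present problem. It proves existence only, and does not recover the integer-valued degree of \cite{MNS}.

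\subsection{Overview of the paper}
Section \ref{sec:global} constructs the path of metrics and defines the solution space. Section \ref{sec:local} shows that this space is locally Euclidean near the minimal annuli. Section \ref{sec:ball} solves the perturbed equation in the Euclidean ball and proves Theorem \ref{thm:main}.

\section{The Global Theory}\label{sec:global}

\subsection{A path of metrics}
Let $B\subseteq\R^3$ be the closed unit ball and $\delta$ the Euclidean metric. We call a smooth metric on $B$ \emph{admissible} if its Ricci curvature is nonnegative and the function $|x|^2$ is strictly convex with respect to it. For such a metric $\partial B$ is strictly convex, since it is a regular level set of this function.

Upon passing to a component, we may assume in Theorem \ref{thm:main} that $M$ is connected.

\begin{proposition}\label{prop:path}
There is a smooth family $(g_t)_{t\in\R}$ of admissible metrics on $B$ such that $g_0=\delta$ and $(B,g_1)$ is isometric to $(M,g)$.
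\end{proposition}

\begin{proof}
Along a geodesic entering $M$ normally from $\partial M$, the function $f$ is strictly convex, starts at $1$ and does not exceed $1$. Its initial derivative is thus negative, so $\nabla f$ points strictly outwards along $\partial M$. Every critical point of $f$ is a non-degenerate interior minimum. The basins of these points under the flow of $-\nabla f$ are open and partition $M$, so there is exactly one critical point $p$. After an affine change of $f$, we have $f(p)=0$ and still $f=1$ on $\partial M$.

The Morse lemma gives coordinates $y$ about $p$ in which $f=|y|^2$. Patching $-\sum y^i\partial_{y^i}$ with $-2f\nabla f/|\nabla f|^2$, we obtain a smooth vector field $Z$ on $M$ with $df(Z)=-2f$. For $s\geq0$, its flow $\psi_s$ satisfies $f\circ\psi_s=e^{-2s}f$ and maps $M$ diffeomorphically onto $\{f\leq e^{-2s}\}$. For large $s$ this set is a ball in the coordinates $y$, and $x=e^s\,y\circ\psi_s$ identifies $M$ with $B$ and $f$ with $|x|^2$.

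Write $g=\sum g_{ij}(x)\,dx^idx^j$, and for $0\leq r\leq1$ set
\[
g^{(r)}=\sum g_{ij}(rx)\,dx^idx^j.
\]
For $r>0$, this is the pullback of $r^{-2}g$ under $x\mapsto rx$, and it is therefore admissible. The metric $g^{(0)}$ has constant coefficients. All such metrics are admissible, so we may join $\delta$ to $g^{(0)}$ by a straight segment and then follow $g^{(r)}$ to $g^{(1)}=g$. Reparametrising this path so that it is stationary near its ends and near the junction, we obtain the required smooth family.
\end{proof}

The family $(g_t)$ is fixed from now on.

\subsection{The solution space}
Let $\E$ be the set of smooth, properly embedded annuli in $B$ which are transverse to $\partial B$. Its elements are subsets of $B$ and carry no orientation. We give $\E$ the $C^\infty$ topology, that is, the quotient topology from the space of smooth embeddings. It is Hausdorff and second countable.

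\begin{theorem}[Fraser--Li \cite{FL}]\label{thm:FL}
Let $(h_m)$ be admissible metrics on $B$ converging smoothly to an admissible metric $h$. Let $\Sigma_m$ be properly embedded surfaces of one fixed topological type, with $\Sigma_m$ free boundary minimal for $h_m$. Then a subsequence of $(\Sigma_m)$ converges smoothly, with multiplicity one, to a properly embedded surface of the same type which is free boundary minimal for $h$.
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{FL} is worded for a single metric with nonnegative Ricci curvature and strictly convex boundary. The version with converging metrics is the form in which \cite{MNS} quotes and uses it. The proof is the same, because its constants are uniform in $m$. Indeed, let $k>0$ be a lower bound for the principal curvatures of $\partial B$ in all the metrics $h_m$. By \cite[Theorem 3.1 and Proposition 3.4]{FL}, the first Steklov eigenvalue of $\Sigma_m$ is at least $k/2$, and the length of $\partial\Sigma_m$ is bounded in terms of $k$ and the topology. Integrating $\Delta_{\Sigma_m}|x|^2\geq c>0$ then bounds the area, and the Gauss--Bonnet theorem bounds the total curvature. The rest of the argument of \cite{FL} combines these bounds with local estimates, which are uniform under smooth convergence of the metric.
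\end{remark}

Given $t\in\R$ and $\Sigma\in\E$, we denote by $N$ a unit normal of $\Sigma$, by $\vec H$ its mean curvature vector, and by $\nu$ the outward unit normal of $\partial B$, all with respect to $g_t$. Let $V$ be a finite-dimensional space of smooth vector fields on $B$. We define the \emph{solution space} $\Z(V)\subseteq\R\times V\times\E$ to be the set of triples $(t,X,\Sigma)$ such that
\begin{equation}\label{eq:main}
g_t(\vec H-X,N)=0\ \text{ on }\Sigma,\qquad g_t(N,\nu)=0\ \text{ on }\partial\Sigma.
\end{equation}
These conditions do not depend on the sign of $N$. We regard $t$ and $X$ as continuous functions on $\Z(V)$. For $X=0$, the solutions are the free boundary minimal annuli, so by Theorem \ref{thm:FL} the set
\[
\K=\{(t,0,\Sigma)\in\Z(V)\ |\ 0\leq t\leq1\}
\]
is compact. It does not depend on $V$.

\section{The Local Theory}\label{sec:local}

\subsection{Graph charts}\label{sec:charts}
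Fix $(t_0,0,\Sigma)\in\K$. The unit normal $N$ of $\Sigma$ is tangent to $\partial B$ along $\partial\Sigma$, so it extends to a vector field on $B$ tangent to $\partial B$. Let $\phi_s$ be the flow of this field. For small $r>0$, the map $(p,s)\mapsto\phi_s(p)$ identifies $\Sigma\times(-r,r)$ with a relatively open subset of $B$. For a function $u:\Sigma\to(-r,r)$ we set
\[
\Sigma_u=\{\phi_{u(p)}(p)\ |\ p\in\Sigma\}.
\]
A proper embedding $e=(e_1,e_2)$ into $\Sigma\times(-r,r)$ parametrises such a graph exactly when $e_1$ is a diffeomorphism. This is an open condition, and $u=e_2\circ e_1^{-1}$ depends continuously on $e$. Hence $u\mapsto\Sigma_u$ is a homeomorphism from $\{u\in C^\infty(\Sigma)\ |\ |u|<r\}$ onto an open subset of $\E$.

Fix $\alpha\in(0,1)$. Evaluating the two left-hand sides of \eqref{eq:main} on $\Sigma_u$, with $N$ pointing towards increasing $s$, and pulling them back to $\Sigma$, we obtain a map
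\[
F:\R\times V\times\{u\in C^{2,\alpha}(\Sigma)\ |\ |u|<r\}\longrightarrow C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma).
\]
It is smooth, since its components are smooth functions of $t$, $X$ and, respectively, the $2$-jet and the $1$-jet of $u$.

The equation $F=0$ is a quasilinear elliptic equation for $u$, with a boundary condition which is oblique at every solution. By the Schauder estimates \cite[Section 6.7]{GT}, applied to difference quotients, every solution is smooth, and a sequence of solutions which converges in $\R\times V\times C^{2,\alpha}$ is bounded in every $C^k$ and so converges smoothly. Thus $(t,X,u)\mapsto(t,X,\Sigma_u)$ is a homeomorphism from $F^{-1}(0)$ onto an open subset of $\Z(V)$. We call this the \emph{graph chart} about $(t_0,0,\Sigma)$. We shall not need to compare different charts.

The usual variation formulas give $D_uF(t_0,0,0)=J=(L,R)$, where
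\begin{equation}\label{eq:jacobi}
L\varphi=\Delta\varphi+\big(|A|^2+\Ric(N,N)\big)\varphi,\qquad R\varphi=II(N,N)\varphi-\partial_\nu\varphi.
\end{equation}
Here $A$ is the second fundamental form of $\Sigma$, and $II$ is that of $\partial B$, taken to be positive. The operator $J$ is a compact perturbation of $\varphi\mapsto(\Delta\varphi,-\varphi-\partial_\nu\varphi)$, which is invertible \cite[Theorem 6.31]{GT}. It is therefore Fredholm of index zero, and its kernel consists of smooth functions. Green's formula reads
\begin{equation}\label{eq:green}
\int_\Sigma\psi\,L\varphi+\int_{\partial\Sigma}\psi\,R\varphi=\int_\Sigma\varphi\,L\psi+\int_{\partial\Sigma}\varphi\,R\psi.
\end{equation}
If $J\varphi=(\psi,0)$ with $\psi\in\Ker J$, then \eqref{eq:green} gives $\int_\Sigma\psi^2=0$. Since the index is zero, it follows that
\begin{equation}\label{eq:complement}
C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma)=\operatorname{Im}J\oplus\big(\Ker J\times\{0\}\big).
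\end{equation}

\subsection{Surjectivity}
Recall that $\xi(x)=e_3\times x$.

\begin{proposition}\label{prop:local}
The space $V$ can be chosen so that it contains $\xi$ and has the following property. Every point of $\K$ has an open neighbourhood in $\Z(V)$ which is homeomorphic to an open ball of dimension $\dim V+1$, in such a way that $X$ is a smooth $V$-valued function on this ball.
\end{proposition}

\begin{proof}
Work in the graph chart about a point $(t_0,0,\Sigma)\in\K$. Choose a basis $\psi_1,\dots,\psi_k$ of $\Ker J$, extend each $\psi_iN$ to a smooth vector field $X_i$ on $B$, and let $V_0$ be the span of these fields. The derivative of $F$ at $(t_0,0,0)$ in the direction $X_i$ is $(-\psi_i,0)$. By \eqref{eq:complement}, $DF(t_0,0,0)$ is therefore surjective when $V=V_0$. Consequently, for all $(t,u)$ in a neighbourhood of $(t_0,0)$, the operator $DF(t,0,u)$ is surjective and $D_uF(t,0,u)$ is Fredholm of index zero. Both properties persist, on the same neighbourhood, when $V_0$ is replaced by a larger space.

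Finitely many of these neighbourhoods cover $\K$. Let $V$ be spanned by $\xi$ and the corresponding spaces $V_0$. Each point of $\K$ then lies in a chart in which $DF$ at that point is surjective, with kernel of dimension $\dim V+1$. By the implicit function theorem, $F^{-1}(0)$ is a smooth submanifold of this dimension near the point, and the linear projection to $V$ is smooth on it.
\end{proof}

We fix this space $V$, together with a norm on it, and write $\Z=\Z(V)$.

\section{Free Boundary Minimal Annuli in the Ball}\label{sec:ball}

\subsection{Rotationally invariant annuli}
In this subsection and the next, the metric is $g_0=\delta$. The function $h(s)=\coth s-s$ is odd and strictly decreasing on each half-line. Let $T$ be its unique positive zero. The \emph{critical catenoid} (see \cite{FS}) is the annulus $C$ parametrised by
\[
\frac{1}{T\cosh T}\,(\cosh s\cos\theta,\ \cosh s\sin\theta,\ s),\qquad|s|\leq T,\quad\theta\in\R/2\pi\mathbb{Z}.
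\]
The two lemmas below are known (cf.\ \cite[Section 6]{MNS}), and we include the calculations.

\begin{lemma}\label{lem:catenoid}
$C$ is the only free boundary minimal annulus in $\E$ which is invariant under the rotations about the vertical axis.
\end{lemma}

\begin{proof}
A connected minimal surface invariant under these rotations lies in a horizontal plane or in a catenoid with vertical axis. A plane meets $\partial B$ in at most one circle, so an invariant minimal annulus in $\E$ has the form
\[
x=a\,(\cosh s\cos\theta,\ \cosh s\sin\theta,\ s+c),\qquad s_-\leq s\leq s_+,
\]
with $a>0$. We have $\langle x,N\rangle=\pm a(1-(s+c)\tanh s)$, so orthogonality to $\partial B$ means that $h(s_-)=h(s_+)=c$. By monotonicity, $p=s_+$ and $q=-s_-$ are both positive, and
\begin{equation}\label{eq:pq}
h(p)+h(q)=0.
\end{equation}
At $s=s_\pm$ we also have
\[
1=|x|^2=a^2(\cosh^2s+\coth^2s)=a^2\Big(\sinh s+\frac1{\sinh s}\Big)^2.
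\]
Hence either $p=q$ or $\sinh p\,\sinh q=1$. In the second case $\coth p=\cosh q$ and $\coth q=\cosh p$, so that
\[
h(p)+h(q)=(\cosh p-p)+(\cosh q-q)>0,
\]
contrary to \eqref{eq:pq}. Thus $p=q=T$, $c=0$ and $a=1/(T\cosh T)$. Conversely, these values satisfy the boundary conditions, and $|x|$ then increases with $|s|$. So $C$ belongs to $\E$ and is free boundary minimal.
\end{proof}

\begin{lemma}\label{lem:jacobi}
If $\varphi$ is a function on $C$ which is independent of $\theta$ and satisfies $J\varphi=0$, then $\varphi=0$.
\end{lemma}

\begin{proof}
With $a=1/(T\cosh T)$, the metric of $C$ is $a^2\cosh^2s\,(ds^2+d\theta^2)$ and $|A|^2=2a^{-2}\cosh^{-4}s$. By \eqref{eq:jacobi}, the condition $J\varphi=0$ becomes
\[
\varphi''+\frac{2}{\cosh^2s}\,\varphi=0,\qquad\varphi(\pm T)=\pm T\varphi'(\pm T).
\]
The even and odd parts of $\varphi$ each solve this problem. They are multiples of $1-s\tanh s$ and $\tanh s$ respectively. The first function vanishes at $T$ and has negative derivative there, so it fails the boundary condition. The second fails it because $\sinh T\cosh T>T$.
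\end{proof}

\subsection{Perturbation by the rotation field}
The next result is the key step.

\begin{proposition}\label{prop:key}
Let $\epsilon\neq0$.
\begin{enumerate}
\item The triple $(0,\epsilon\xi,\Sigma)$ belongs to $\Z$ if and only if $\Sigma=C$.
\item In the graph chart about $(0,0,C)$, the operator $D_uF(0,\epsilon\xi,0)$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The annulus $C$ is a solution, since it is free boundary minimal and $\xi$ is tangent to it. Let $\Sigma$ be any solution. Its outward conormal is $\nu$, and $\xi$ is a Killing field tangent to $\partial B$. The first variation formula therefore gives
\[
\epsilon\int_\Sigma\langle\xi,N\rangle^2=\int_\Sigma\langle\vec H,\xi\rangle=\int_{\partial\Sigma}\langle\xi,\nu\rangle-\int_\Sigma\Div_\Sigma\xi=0.
\]
Thus $\xi$ is tangent to $\Sigma$, and hence also to $\partial\Sigma=\Sigma\cap\partial B$. It follows that $\Sigma$ is rotationally invariant and, by \eqref{eq:main}, minimal. Lemma \ref{lem:catenoid} yields $\Sigma=C$.

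(2) Under the variation $\varphi N$ of $C$, the derivative of the normal is $-\nabla\varphi$, and that of $\xi$ is $\varphi\,e_3\times N$, which is orthogonal to $N$. The derivative of $\langle\xi,N\rangle$ is thus $-\langle\xi,\nabla\varphi\rangle=-\partial_\theta\varphi$, and
\[
D_uF(0,\epsilon\xi,0)\varphi=(L\varphi+\epsilon\,\partial_\theta\varphi,\ R\varphi).
\]
This is a compact perturbation of $J$, so it has index zero and it suffices to prove injectivity. Let $\varphi$ lie in its kernel. Then $\varphi$ is smooth. Since $\partial_\theta$ commutes with $L$ and $R$, we have $R\varphi=R\partial_\theta\varphi=0$. By \eqref{eq:green} and an integration by parts in $\theta$,
\[
\int_C(\partial_\theta\varphi)L\varphi=\int_C\varphi\,\partial_\theta(L\varphi)=-\int_C(\partial_\theta\varphi)L\varphi,
\]
so this integral vanishes. As $L\varphi=-\epsilon\,\partial_\theta\varphi$, we conclude that $\partial_\theta\varphi=0$ and $J\varphi=0$. By Lemma \ref{lem:jacobi}, $\varphi=0$.
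\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $(B,g_1)$ contains no properly embedded free boundary minimal annulus. Then $\K$ has no point with $t=1$.

Cover $\K$ by finitely many of the balls $W_1,\dots,W_m\subseteq\Z$ given by Proposition \ref{prop:local}. Their union is open in $\Z$ and locally compact. Hence $\K$ has an open neighbourhood $U$ in $\Z$ whose closure is compact and contained in this union. Set
\[
Q=\overline U\cap\{0\leq t\leq1\}.
\]
The points of $Q$ with $X=0$ lie in $\K$, so $X$ does not vanish on the compact set $(Q\setminus U)\cup(Q\cap\{t=1\})$. There is therefore $\rho>0$ such that
\begin{equation}\label{eq:rho}
Q\cap\{\|X\|<\rho\}\subseteq U\cap\{t<1\}.
\end{equation}

Since $(0,0,C)\in\K$, we may fix $\epsilon\neq0$ so small that $\|\epsilon\xi\|<\rho$ and $z=(0,\epsilon\xi,C)$ lies in $U$. By Proposition \ref{prop:key}(2) and the implicit function theorem, $z$ has an open neighbourhood $O\subseteq U$ which $(t,X)$ maps homeomorphically onto a product $(-\tau,\tau)\times V'$. Here $0<\tau<1$ and $V'$ is an open neighbourhood of $\epsilon\xi$ in $V$. By Proposition \ref{prop:key}(1), $X$ omits the value $\epsilon\xi$ on the compact set $(Q\cap\{t=0\})\setminus O$, and so it omits all nearby values. By Sard's theorem, we can thus choose $X_*\in V'$ with $\|X_*\|<\rho$ such that
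\begin{enumerate}
\item[(a)] every point of $Q$ with $t=0$ and $X=X_*$ lies in $O$; and
\item[(b)] $X_*$ is a regular value of $X:W_i\to V$ for every $i$.
\end{enumerate}

Consider the compact Hausdorff space $\Gamma=Q\cap\{X=X_*\}$. By \eqref{eq:rho}, it lies in $U$ and has no point with $t=1$. Near any of its points with $0<t<1$, it therefore coincides with the fibre of some $X:W_i\to V$ over $X_*$, which is a one-manifold without boundary by (b). By (a), its points with $t=0$ lie in the open subset $\Gamma\cap O$, which $t$ maps homeomorphically onto $[0,\tau)$.

Thus $\Gamma$ is a compact topological one-manifold with exactly one boundary point. This is impossible, since such a manifold is a finite disjoint union of circles and closed intervals. Hence $(B,g_1)$ contains a properly embedded free boundary minimal annulus, and so does the isometric manifold $(M,g)$. \qed

\begin{remark}
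The same proof, with disks in place of annuli, gives a properly embedded free boundary minimal disk in $(M,g)$, and so recovers the existence result of \cite{GJ} for the bodies of Theorem \ref{thm:euclid}. Only Lemmas \ref{lem:catenoid} and \ref{lem:jacobi} change. The only invariant free boundary minimal disk is the horizontal equatorial one. A rotationally invariant harmonic function on it is constant, and $R1=1\neq0$.
\end{remark}

\end{document}
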